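# Blow-up of all small localized solutions, and their exact lifespan, for the cubic Schrödinger equation with nonlinear gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $iu_t+\frac12u_{xx}=\lambda|u|^2u$ on $\mathbb R$ with $\operatorname{Im}\lambda>0$, when $\operatorname{Re}\lambda$ is positive, zero or slightly negative. We prove that every nonzero solution with small, localized data blows up in finite time, and we determine its lifespan up to a factor $1+o(1)$. No symmetry, sign or nondegeneracy condition is imposed on the data. We also obtain an open blow-up criterion for large data. For a class of derivative nonlinearities we show that all nonzero solutions blow up and that the Sagawa–Sunagawa lifespan bound is sharp.

## 1. Introduction

Consider
$$iu_t+\tfrac12u_{xx}=N(u,u_x),\qquad u(0)=u_0,\qquad x\in\mathbb R, \tag{1.1}$$
where $N$ is a homogeneous cubic polynomial in $(u,\bar u,u_x,\bar u_x)$ with $N(e^{i\theta},0)=e^{i\theta}N(1,0)$. Put
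$$\nu(\xi)=\frac1{2\pi}\int_0^{2\pi}N(e^{i\theta},i\xi e^{i\theta})e^{-i\theta}\,d\theta .$$
If $\operatorname{Im}\nu\le0$, small localized solutions are global. See Li, Nishii, Sagawa and Sunagawa [11], who also find the optimal $L^2$ decay in the weakly dissipative case. We address the converse question: when this condition fails, do small solutions blow up, and when?

The basic case, in which $\nu\equiv\lambda$, is
$$iu_t+\tfrac12u_{xx}=\lambda|u|^2u,\qquad \operatorname{Im}\lambda>0. \tag{1.2}$$
We write $T(u_0)$ for the lifespan, $U(t)=e^{it\partial_x^2/2}$, and $\hat\psi=\mathcal F\psi=(2\pi)^{-1/2}\int e^{-ix\xi}\psi\,dx$.

### Previous results

* Sunagawa [17] and Sagawa–Sunagawa [16] proved
$$\liminf_{\varepsilon\to0}\varepsilon^2\log T(\varepsilon\psi)\ \ge\ \tau_0:=\Big(2\sup_\xi|\hat\psi|^2\operatorname{Im}\nu\Big)^{-1}. \tag{1.3}$$
This is the analogue of the John–Hörmander bound for quasilinear waves, whose sharpness for generic data is due to Alinhac [1]. Small data blow-up is raised as an open issue in [16].
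* For the nonlinearity $\lambda|u|^\alpha u$ on $\mathbb R^d$ with $\alpha<2/d$, Cazenave, Correia, Dickstein and Weissler [4] showed that every nonzero $H^1$ solution blows up in finite *or infinite* time. They expected finite time. Equation (1.2) is the endpoint $\alpha=2/d$.
* Cazenave–Martel–Zhao [6] and Cazenave–Han–Martel [5] constructed particular blow-up solutions with very flat profiles, by solving backward from the singularity. Kita [10] constructed particular blow-up solutions of (1.2) with small initial $L^2$ norm when $|\operatorname{Re}\lambda|\le\sqrt3\operatorname{Im}\lambda$.

The test function method for nonlinearities such as $|u|^p$ [9] relies on the absence of gauge invariance. To my knowledge, no open set of blow-up data was known for (1.2), and no upper bound for $T(\varepsilon\psi)$ as $\varepsilon\to0$ with $\psi$ fixed.

### Results

**Theorem 1.** There is an absolute constant $c_0>0$ with the following property. Suppose
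$$\operatorname{Im}\lambda>0,\qquad \operatorname{Re}\lambda\ge-c_0\operatorname{Im}\lambda. \tag{1.4}$$
Then there are an integer $m$ and $\varepsilon_0>0$, depending only on $\lambda$, such that the following hold for (1.2).

**(a)** If $0<\|\langle x\rangle^mu_0\|_2\le\varepsilon_0$, then $T=T(u_0)$ is finite. As $t\uparrow T$,
$$\|u(t)\|_2\to\infty,\qquad \|u(t)\|_\infty\asymp(T-t)^{-1/2}.$$

**(b)** Let $\psi\ne0$ and $\langle x\rangle^m\psi\in L^2$. As $\varepsilon\downarrow0$,
$$\log T(\varepsilon\psi)=\frac1{2\operatorname{Im}\lambda\,\|\hat\psi\|_\infty^2\,\varepsilon^2}-\max_{\xi\in\Sigma}\frac{\operatorname{Im}\big(\lambda\overline{\hat\psi(\xi)}G(\xi)\big)}{\operatorname{Im}\lambda\,\|\hat\psi\|_\infty^4}+o(1). \tag{1.5}$$
Here $\Sigma$ is the set of maximum points of $|\hat\psi|$, and
$$G=\lim_{t\to\infty}\big(g(t)-|\hat\psi|^2\hat\psi\log t\big),\qquad g(t)=\int_0^t\mathcal FU(-t')\big(|U(t')\psi|^2U(t')\psi\big)\,dt'.$$
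The limit exists in $H^1$.

Thus (1.3) is sharp for every such $\psi$. For $\operatorname{Re}\lambda\ge0$, a nonzero small localized solution is global if and only if $\operatorname{Im}\lambda\le0$.

For example, if $\psi=e^{-x^2/2}$, then $\partial_tg(t,0)=((t+i)^2+4)^{-1/2}$ and $G(0)=-i\pi/6$. Hence
$$T(\varepsilon e^{-x^2/2})\sim\exp\Big(\frac1{2\varepsilon^2\operatorname{Im}\lambda}+\frac\pi6\,\frac{\operatorname{Re}\lambda}{\operatorname{Im}\lambda}\Big).$$

**Theorem 2.** Assume (1.4). There is $\delta_0=\delta_0(\lambda)>0$ such that, if $u_0\in H^m$ and
$$\|\partial_x^ju_0\|_\infty<\delta_0\|u_0\|_\infty^{1+j}\qquad(1\le j<m),$$
then the solution of (1.2) blows up at a time $T\le(\operatorname{Im}\lambda\,\|u_0\|_\infty^2)^{-1}$, at the rate in Theorem 1(a).

This condition is open in $H^m$. It holds for every sufficiently large multiple of any nonzero $H^m$ function.

**Theorem 3.** Suppose that $\operatorname{Im}(\bar zN(z,\zeta))\ge c|z|^2(|z|^2+|\zeta|^2)$ for some $c>0$ and all $z,\zeta\in\mathbb C$. Then (1.1) has no nonzero solution in $C([0,\infty);H^3)$. For every nonzero Schwartz function $\psi$, the lifespan in (1.3) satisfies $\varepsilon^2\log T(\varepsilon\psi)\to\tau_0$.

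An example is $N=(\lambda_1|u|^2+\lambda_2|u_x|^2)u$ with $\operatorname{Im}\lambda_1,\operatorname{Im}\lambda_2>0$. Theorem 3 is much easier than Theorem 1, because there the gain controls the mass flux.

We do not prove blow-up for (1.2) when $\operatorname{Re}\lambda<-c_0\operatorname{Im}\lambda$, or for arbitrary data of intermediate size. We do not compute $m$ and $c_0$.

### Method

A small solution eventually becomes slowly varying in pseudo-conformal variables, and then follows an ODE that blows up. Under this ODE a maximum of $|u|$ generically narrows like $(T-t)^{1/2}$. This is exactly the dispersive scale, so dispersion does not become negligible near the singularity.

We show that the only quantity on which its effect accumulates is the curvature $\partial_x^2|u|^{-2}$, and that under (1.4) the effect has a favorable sign. When $\operatorname{Re}\lambda=0$ the sign appears only at second order. We prove the curvature bound separately at each point $x$, so no blow-up point or profile has to be identified.

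Such a marginal quantity is familiar from stable blow-up for the complex Ginzburg–Landau equation [12, 15], and amplitude–phase variables are used for that equation in [7]. Those works treat equations with diffusion. In its place we use that rescaling damps derivatives of very high order, an idea used for instance in [13]. We implement it in a modulation space, where the Schrödinger group is bounded [2] and the norm does not count the number of peaks.

## 2. The main proposition

Set $\mu=\operatorname{Re}\lambda/\operatorname{Im}\lambda$ and $\kappa=(1-i\mu)/2$. Replacing $u$ by $\sqrt{2\operatorname{Im}\lambda}\,u$ turns (1.2) into
$$u_t=\tfrac i2u_{xx}+\kappa|u|^2u. \tag{2.1}$$
We use this normalization in Sections 2–5. We write $\|f\|_{C^k}=\max_{j\le k}\|\partial^jf\|_\infty$ and $\|f\|_{H^k}^2=\sum_{j\le k}\|\partial^jf\|_2^2$, so that $\|f\|_{C^{k-1}}\le\|f\|_{H^k}$.

We use the following standard local theory [3, Chapters 4–5].

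* For $u_0\in L^2$ there is a unique maximal solution in $C([0,T);L^2)\cap L^4_{\rm loc}([0,T);L^\infty)$. If $T<\infty$, then $\|u(t)\|_2\to\infty$.
* For small $\|u_0\|_2$ we have $T>1$ and $\|u\|_{L^4(0,1;L^\infty)}\le C\|u_0\|_2$.
* If $u_0\in H^m$, then $u\in C([0,T);H^m)$. If $\hat u_0\in H^m$, then $\mathcal FU(-t)u\in C([0,T);H^m)$.

Also $\frac d{dt}\|u\|_2^2=\|u\|_4^4$. So the mass is nondecreasing, and $\|u(t)\|_\infty$ is unbounded near $T$ if $T<\infty$.

The main step concerns the equation with small, time-dependent dispersion,
$$v_t=\tfrac i2h(t)v_{xx}+\kappa|v|^2v. \tag{2.2}$$
For a nonzero solution define
$$\sigma(t)=\|v(t)\|_\infty^{-2},\qquad D_k(t)=\max_{0\le j\le k}\sigma(t)^{(1+j)/2}\|\partial_x^jv(t)\|_\infty .$$
Fix $\bar\mu\ge1$. For $m\ge11$ and $0<\eta\le1$, consider the following hypotheses.

**(H)** We have $-\eta/16\le\mu\le\bar\mu$. The function $h$ is continuous on $[0,T_1]$, with $\eta/2\le h\le\eta$. The function $v\in C([0,T_1];H^m)$ solves (2.2), and
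$$\|v(0)\|_\infty=1,\qquad\|\partial_x^jv(0)\|_\infty\le\eta\quad(1\le j<m).$$

Under (H), $\sigma$ is positive and Lipschitz, and $D_8$ is continuous.

**Proposition 4.** There are $m$ and $\eta$, depending only on $\bar\mu$, such that (H) implies
$$|\sigma'(t)+1|\le\tfrac12\quad\text{for a.e. }t\in[0,T_1]. \tag{2.3}$$
In particular $T_1<2$.

This follows from two lemmas, proved in Sections 3 and 4.

**Lemma 5 (high derivatives).** For every $A\ge1$ there are $m\ge11$ and $B\ge1$, depending only on $A$ and $\bar\mu$, with the following property. If (H) holds for some $\eta\le1$, and both (2.3) and $D_3\le A$ hold on $[0,T_1]$, then $D_8\le B$ on $[0,T_1]$.

**Lemma 6 (low derivatives).** There is $A\ge1$, depending only on $\bar\mu$, with the following property. For every $B\ge1$ there is $\eta=\eta(B,\bar\mu)\in(0,1]$ such that, if (H) holds for some $m\ge11$ and $D_8\le2B$ on $[0,T_1]$, then (2.3) and $D_3\le A$ hold on $[0,T_1]$.

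*Proof of Proposition 4.* Take $A$ from Lemma 6, then $m$ and $B$ from Lemma 5, then $\eta$ from Lemma 6. On any initial time interval, the bound $D_8\le2B$ improves to $D_8\le B$. Since $D_8(0)=1$, continuity gives $D_8\le B$ on $[0,T_1]$, and Lemma 6 gives (2.3). Finally $0<\sigma(T_1)\le1-T_1/2$. ∎

We define $c_0=\eta/16$, with the $\eta$ belonging to $\bar\mu=1$. Under (1.4), Proposition 4 then applies with $\bar\mu=\max(1,\mu)$. This fixes $m$ in Theorems 1 and 2.

*Proof of Theorem 2.* Let $a=\|u_0\|_\infty$, in the normalization (2.1). The function
$$v(t,x)=a^{-1}u(a^{-2}t,\,a^{-1}\eta^{-1/2}x)$$
solves (2.2) with $h=\eta$. If $\delta_0$ is small, it satisfies (H) on every compact interval of existence. Hence $T\le2a^{-2}$. Since $\|u\|_\infty$ is unbounded, $\sigma$ decreases to $0$ at the blow-up time. Integrating (2.3) up to that time gives the rate. ∎

## 3. High derivatives: proof of Lemma 5

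Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\chi(\xi-n)=1$. Let $P_n$ be the Fourier multiplier with symbol $\chi(\xi-n)$. The $P_n$ are uniformly bounded on $L^\infty$. For integers $s\ge0$ put
$$[f]_s=\sum_n(1+|n|)^s\|P_nf\|_\infty .$$
In this section, constants without the subscript $s$ are **independent of $s$**. Bernstein's inequality and the bound $\|P_nf\|_\infty\le C_j(1+|n|)^{-j}\|f\|_{C^j}$ give
$$\|f\|_{C^s}\le C_s[f]_s,\qquad [f]_s\le C_s\|f\|_{C^{s+2}}. \tag{3.1}$$
For $s\ge1$ we also have
$$[e^{i\beta\partial_x^2}f]_s\le C[f]_s\qquad(|\beta|\le1), \tag{3.2}$$
$$[|f|^2f]_s\le C[f]_0^2[f]_s+C_s[f]_1^2[f]_{s-1}, \tag{3.3}$$
$$[f(\cdot/2)]_s\le C2^{-s}[f]_s+C_s[f]_{s-1}. \tag{3.4}$$

To prove (3.2), take $\tilde\chi\in C_c^\infty$ equal to $1$ on $[-1,1]$. The kernel of $\tilde\chi(\xi-n)e^{-i\beta\xi^2}$ is a modulated translate of the kernel of $\tilde\chi(\xi)e^{-i\beta\xi^2}$. Its $L^1$ norm is therefore bounded uniformly in $n$ and $|\beta|\le1$.

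For (3.3), note that $P_n(P_{n_1}f\,\overline{P_{n_2}f}\,P_{n_3}f)$ vanishes unless $|n-n_1+n_2-n_3|\le3$. Let $a_1\ge a_2\ge a_3$ be the numbers $1+|n_i|$ in decreasing order. For the at most seven relevant $n$,
$$(1+|n|)^s\le(a_1+3a_2)^s\le a_1^s+C_sa_1^{s-1}a_2 .$$
Summing over $n_1,n_2,n_3$ gives (3.3).

For (3.4), note that $P_n\big((P_kf)(\cdot/2)\big)$ vanishes unless $|n-k/2|<3/2$. For the at most three such $n$, with $a=1+|k|$,
$$(1+|n|)^s\le2^{-s}(a+4)^s\le2^{-s}a^s+C_sa^{s-1}.$$

Now suppose $\|f\|_{C^3}\le16A$, so that $[f]_1\le CA$ by (3.1). For every $\epsilon>0$ we have $[f]_{s-1}\le\epsilon[f]_s+\epsilon^{1-s}[f]_0$. Taking $\epsilon$ small in terms of $s$ and $A$, we obtain
$$[|f|^2f]_s\le CA^2[f]_s+C_{s,A},\qquad [f(\cdot/2)]_s\le C2^{-s}[f]_s+C_{s,A}. \tag{3.5}$$

We will choose $s\ge8$ and set $m=s+3$. Then $[v(t)]_s$ is finite and continuous by (3.1).

By (2.3), $\sigma$ is strictly decreasing. Divide $[0,T_1]$ at the times $t_k$ at which $\sigma(t_k)=4^{-k}$. On the interval starting at $t_k$ put
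$$V_k(r,x)=2^{-k}v(t_k+4^{-k}r,\,2^{-k}x),\qquad 0\le r\le r_k .$$
Then $r_k\le3/2$ by (2.3), and $\|V_k(r)\|_{C^3}\le16A$ because $\sigma\ge4^{-k-1}$ there. Moreover $V_k$ solves (2.2) with a dispersion coefficient in $[0,1]$. Duhamel's formula, (3.2), (3.5) and Gronwall's inequality give
$$[V_k(r)]_s\le L\,[V_k(0)]_s+C_{s,A,\bar\mu}, \tag{3.6}$$
where $L=L(A,\bar\mu)$ is independent of $s$. Since $V_{k+1}(0,x)=\frac12V_k(r_k,x/2)$, (3.5) yields
$$[V_{k+1}(0)]_s\le CL2^{-s}[V_k(0)]_s+C_{s,A,\bar\mu}.$$

Fix $s\ge8$ with $CL2^{-s}\le1/2$. By (H) and (3.1), $[V_0(0)]_s\le C_s$. So $[V_k(0)]_s$ is bounded uniformly in $k$, by a constant depending only on $A$ and $\bar\mu$. By (3.6), so is $[V_k(r)]_s$. On the $k$-th interval $D_8\le\|V_k(r)\|_{C^8}\le C[V_k(r)]_s$, which proves the lemma. ∎

## 4. Low derivatives: proof of Lemma 6

Where $v\ne0$, write locally $v=y^{-1/2}e^{i\theta}$. Then $\sigma(t)=\min_xy(t,x)$. Dividing (2.2) by $v$ and taking real and imaginary parts gives
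$$y_t=-1+h(y\theta_{xx}-y_x\theta_x),\qquad \theta_t=-\frac\mu{2y}+\frac h2(Q-\theta_x^2),\qquad Q:=\frac{3y_x^2}{4y^2}-\frac{y_{xx}}{2y}.$$
Put $z=\theta_x-\mu y_x/(2y)$, so that
$$v_x/v=-\kappa\,y_x/y+iz. \tag{4.1}$$
Substitution gives the closed system
$$y_t=-1+h\Big(yz_x-y_xz+\frac\mu2y_{xx}-\mu\frac{y_x^2}y\Big), \tag{4.2}$$
$$z_t=\frac h2\,\partial_x\big((1+\mu^2)Q-z^2-\mu z_x\big). \tag{4.3}$$

On an interval $I$ of length one, $\|V\|_{C^3(I)}\le C\|V\|_{L^\infty(I)}^{1/4}\|V\|_{C^4(I)}^{3/4}$. We can therefore fix $K=K(B)\ge16$ such that
$$\|V\|_{L^\infty(I)}\le(\sqrt K-3)^{-1}\ \text{ and }\ \|V\|_{C^4(I)}\le2B\quad\Longrightarrow\quad\|V\|_{C^3(I)}\le1. \tag{4.4}$$
Define the *core*
$$\Omega=\{(t,x):\ 0\le t\le T_1,\ y(t,x)\le K\sigma(t)\}.$$
In Steps 1 and 2, constants depend only on $B$ and $\bar\mu$, and $\eta$ is taken small in terms of these constants.

### Step 1. Bounds in the core

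Where $y\le2K\sigma$, the assumption $D_8\le2B$ gives
$$|\partial_x^jy|\le C\sigma^{1-j/2}\quad(j\le8),\qquad|\partial_x^jz|\le C\sigma^{-(1+j)/2}\quad(j\le7). \tag{4.5}$$
By (4.2) and (4.3), on the same set,
$$|\partial_x^j(y_t+1)|\le C\eta\,\sigma^{-j/2}\quad(j\le6),\qquad|\partial_x^jz_t|\le C\eta\,\sigma^{-(3+j)/2}\quad(j\le5). \tag{4.6}$$
In particular $|y_t+1|\le1/2$ there. At an interior time where $\sigma$ is differentiable, $\sigma'$ equals $y_t$ at any minimum point of $y$. This proves (2.3).

For fixed $x$, we have $\partial_t(y-K\sigma)\ge(K-3)/2>0$ a.e. while $y\le2K\sigma$. Hence the core is invariant backward in time:
$$(t,x)\in\Omega\quad\Longrightarrow\quad[0,t]\times\{x\}\subset\Omega. \tag{4.7}$$

At points $(0,x)\in\Omega$, hypothesis (H) gives $|\partial_x^jy|+|\partial_x^{j-1}z|\le C\eta$ for $1\le j\le8$. Integrate (4.6) along the segment (4.7), using (2.3) and $\sigma\le y\le K\sigma$. This gives, on $\Omega$,
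$$|\partial_x^jy|\le C\eta\,y^{1-j/2}\quad(3\le j\le6),\qquad|\partial_x^jz|\le C\eta\,y^{-(1+j)/2}\quad(0\le j\le5). \tag{4.8}$$
For $y_{xx}$ the same integration loses a factor $\log(1/\sigma)$. The next step avoids this loss.

### Step 2. The curvature satisfies $y_{xx}\le1$ on $\Omega$

Write $p=y_{xx}$, and suppose that $p>1$ at some point of $\Omega$. Fix its spatial coordinate $x$. Since $p(0,x)\le C\eta<1/2$, (4.7) provides $t_1<t_2$ with $[t_1,t_2]\times\{x\}\subset\Omega$ and
$$p(t_1)=\tfrac12,\qquad p(t_2)=1,\qquad\tfrac12\le p\le1\ \text{ on }[t_1,t_2].$$
All quantities below are evaluated at this $x$ and at $t\in[t_1,t_2]$. Put
$$y_1=y(t_1),\qquad y_2=y(t_2),\qquad\omega(t)=\eta+(y_2/y(t))^{1/2}.$$
Since $\frac12\le-y_t\le\frac32$, the function $\omega$ is increasing, and $\eta\le\omega\le2$. Integrating (4.6) with $j=1$ backward from $t_2$, and using (4.5) at $t_2$, we get
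$$|y_x|\le Cy_2^{1/2}+C\eta\,y^{1/2}\le C\omega\,y^{1/2}. \tag{4.9}$$

The quantities $y^2\partial_x^2Q$, $y^3\partial_x^4Q$ and $y\,\partial_x^2(y_x^2/y)$ are polynomials in the variables $y^{j/2-1}\partial_x^jy$, $1\le j\le6$. By (4.8) and (4.9), all these variables except $p$ are $O(\omega)$. Up to an error $O(\omega)$, we may therefore evaluate the three polynomials at the vertex $X=0$ of a parabola $y_*+pX^2/2$. For that parabola, with $q=pX^2/(2y_*)$,
$$Q=\frac p{2y_*}\,\frac{2q-1}{(1+q)^2}=\frac p{2y_*}\big(-1+4q-7q^2+O(q^3)\big).$$
Consequently
$$y^2\partial_x^2Q=2p^2+O(\omega),\qquad y^3\partial_x^4Q=-21p^3+O(\omega),\qquad y\,\partial_x^2(y_x^2/y)=2p^2+O(\omega). \tag{4.10}$$

Differentiate (4.3) once and three times in $x$. By (4.8), the terms coming from $z^2$ and $\mu z_x$ are absorbed in the errors, and we obtain
$$\partial_tz_x=\frac h{y^2}\big((1+\mu^2)p^2+O(\omega)\big)\ge-\frac{C\eta\,\omega}{y^2},$$
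$$\partial_tz_{xxx}=\frac h{y^3}\Big(-\frac{21}2(1+\mu^2)p^3+O(\omega)\Big)\le\frac\eta{y^3}\Big(-\frac{21}{32}+C\omega\Big).$$
Integrate these from $t_1$ to $t$. Use (4.8) at $t_1$, the monotonicity of $\omega$, and the bounds
$$\int_{t_1}^ty^{-2}\,dt'\le\frac2y,\qquad\frac13\big(y^{-2}-y_1^{-2}\big)\le\int_{t_1}^ty^{-3}\,dt'\le y^{-2}.$$
Since $y\le y_1$ and $7/32>1/5$, the result is
$$yz_x\ge-C\eta\Big(\omega+\frac y{y_1}\Big),\qquad y^2z_{xxx}\le-\frac\eta5+C\eta\Big(\omega+\frac y{y_1}\Big). \tag{4.11}$$

Next differentiate (4.2) twice in $x$:
$$p_t=h\Big(yz_{xxx}-pz_x+y_xz_{xx}-y_{xxx}z+\frac\mu2y_{xxxx}-\mu\,\partial_x^2(y_x^2/y)\Big).$$
Inserting (4.8)–(4.11) gives
$$p_t\le\frac hy\Big[-\frac\eta5-2\mu p^2+C(\eta+|\mu|)\Big(\eta+\Big(\frac{y_2}y\Big)^{1/2}+\frac y{y_1}\Big)\Big]. \tag{4.12}$$
Because $\mu\ge-\eta/16$ and $\frac12\le p\le1$, we have
$$\frac\eta5+2\mu p^2\ge\frac{\eta+|\mu|}{20}.$$
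For small $\eta$ this absorbs the term $C(\eta+|\mu|)\eta$ in (4.12). The remaining terms are integrable uniformly in $y_1$ and $y_2$:
$$\frac12=p(t_2)-p(t_1)\le C\eta\int_{y_2}^{y_1}\Big(\Big(\frac{y_2}y\Big)^{1/2}+\frac y{y_1}\Big)\frac{dy}y\le3C\eta .$$
This is impossible for small $\eta$, which proves the claim.

### Step 3. A bound for $D_3$ independent of $B$

Fix $t$ and rescale:
$$V(X)=\sigma^{1/2}v(t,\sigma^{1/2}X),\qquad Y=|V|^{-2}\in[1,\infty],\qquad Z(X)=\sigma^{1/2}z(t,\sigma^{1/2}X).$$
Then $D_k(t)=\|V\|_{C^k}$. For small $\eta$, Step 2 and (4.8) give
$$Y''\le1,\qquad|Y'''|,\ |Z|,\ |Z'|,\ |Z''|\le1\qquad\text{on }\{Y\le K\}. \tag{4.13}$$

We claim that $(Y')^2\le2Y$ on this set. Suppose $Y(X_0)\le K$ and $Y'(X_0)=-a<0$; the other sign is symmetric. As long as $Y$ decreases to the right of $X_0$, it stays below $K$, so $Y''\le1$ there. Hence $Y'(X_0+r)\le r-a$ for $0\le r\le a$, and
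$$1\le Y(X_0+a)\le Y(X_0)-a^2/2.$$
This proves the claim. In particular, $\min(\sqrt Y,\sqrt K)$ is $1$-Lipschitz on $\mathbb R$.

Now let $X_0\in\mathbb R$ and $I=[X_0,X_0+1]$. There are two cases.

*Case 1: $\sqrt{Y(X_0)}>\sqrt K-2$.* Then $|V|\le(\sqrt K-3)^{-1}$ on $I$, and (4.4) gives $\|V\|_{C^3(I)}\le1$.

*Case 2: $\sqrt{Y(X_0)}\le\sqrt K-2$.* On $I$ we then have $Y\le K$ and $|Y'|\le\sqrt2\,(\sqrt{Y(X_0)}+1)\le3Y(X_0)$. By the mean value theorem, $|Y''|\le6Y(X_0)$ at some point of $I$. By (4.13), $|Y''(X_0)|\le7Y(X_0)$. Thus $|Y^{(j)}/Y|\le7$ at $X_0$ for $j=1,2,3$.

By (4.1), $V'/V=-\kappa Y'/Y+iZ$. So $V'/V$ and its first two derivatives are bounded at $X_0$ in terms of $\bar\mu$ alone. Since $|V|\le1$, the same is true of $V'$, $V''$ and $V'''$.

Hence $D_3\le A(\bar\mu)$. ∎

## 5. Small data: proof of Theorem 1

### 5.1 Reaching the slowly varying regime

We use the standard factorization of $U(t)$, as in [8]. Put $f(t)=\mathcal FU(-t)u(t)$ and $w(t)=e^{-i\partial_\xi^2/(2t)}f(t)$. Then
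$$u(t,x)=(it)^{-1/2}e^{ix^2/(2t)}w(t,x/t),\qquad w_t=\frac i{2t^2}w_{\xi\xi}+\frac\kappa t|w|^2w. \tag{5.1}$$
Let $\delta=\|\hat u_0\|_{H^m}\asymp\|\langle x\rangle^mu_0\|_2$, and let $b(t)=\|w(t)\|_\infty=t^{1/2}\|u(t)\|_\infty$.

We have $\|w\|_{H^m}=\|f\|_{H^m}$ and $\||w|^2w\|_{H^m}\le C\|w\|_\infty^2\|w\|_{H^m}$. For small $\delta$, Gronwall's inequality and the Strichartz bound on $[0,1]$ therefore give
$$\|w(t)\|_{H^m}\le2\delta\exp\Big(C_1\int_1^tb^2\,\frac{dt'}{t'}\Big)\qquad(1\le t<T), \tag{5.2}$$
with $C_1=C_1(m,\mu)\ge1$.

**Lemma 7.** For each $R\ge3$ there is $M$ such that the following holds for all sufficiently small $\delta>0$. There is $t_R\in(1,T)$ with $b(t_R)^2=R$ and
$$\|w(t)\|_{H^m}\le M\delta\,t^{1/4}\qquad(1\le t\le t_R). \tag{5.3}$$
With $E(t)=M\delta\,t^{-3/4}$, we have for $1\le t\le t_R$
$$(b(t)+E(t))^{-2}-\frac1R\ \le\ \log\frac{t_R}t\ \le\ (b(t)-E(t))^{-2}, \tag{5.4}$$
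where the upper bound holds provided $b(t)>E(t)$.

*Proof.* Let $\gamma=1/(4C_1)$ and $M=4(R/\gamma)^{2C_1}$. Let $I\subset[1,T)$ be the largest interval starting at $1$ on which $b^2\le R$ and $\|w\|_{H^m}\le M\delta t^{1/4}$. Evaluating (5.1) at a maximum point of $|w|$ gives, a.e. on $I$,
$$\Big|b'-\frac{b^3}{2t}\Big|\le\frac12M\delta\,t^{-7/4}\le-E'. \tag{5.5}$$

If $M\delta\le\gamma^{3/2}/2$, then $b'\ge b^3/(4t)$ wherever $b^2\ge\gamma$. The part of $I$ where $b^2\ge\gamma$ is therefore an interval, and it contributes at most $2\log(R/\gamma)$ to the integral in (5.2). The rest contributes at most $\gamma\log t$. Hence $\|w\|_{H^m}\le\frac12M\delta t^{1/4}$ on $I$.

This also bounds $\|u\|_2=\|w\|_2$, so $I$ cannot end by blow-up. Thus either $I=[1,t_R]$ with $b(t_R)^2=R$, or $I=[1,\infty)$.

Suppose $I=[1,\infty)$, and set
$$F(t,\xi)=|w(t,\xi)|-\int_t^\infty\frac{|w_{\xi\xi}(t',\xi)|}{2t'^2}\,dt'.$$
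By (5.1), $F_t\ge|w|^3/(2t)\ge(F_+)^3/(2t)$. If $F$ were positive anywhere, it would become infinite in finite time. So $F\le0$, and Minkowski's inequality gives $\|w(t)\|_2\le M\delta t^{-3/4}\to0$. This contradicts $\|w(t)\|_2\ge\|u_0\|_2>0$.

Finally, (5.5) gives $(b+E)'\le(b+E)^3/(2t)$ and $(b-E)'\ge(b-E)_+^3/(2t)$. Integrating over $[t,t_R]$ gives (5.4). ∎

### 5.2 Proof of (a)

Fix $R\ge3$. By (5.4) at $t=1$,
$$\log t_R\ge\big((M+2)\delta\big)^{-2}-1. \tag{5.6}$$
So $\ell:=(R\eta t_R)^{-1/2}\le1$ for small $\delta$. Define
$$v(r,X)=R^{-1/2}\,w(t_Re^{r/R},\,\ell X).$$
By (5.1), $v$ solves (2.2) with $h(r)=\eta e^{-r/R}$, which lies in $[\eta/2,\eta]$ for $0\le r\le2$. Also $\|v(0)\|_\infty=1$. For $1\le j<m$ and small $\delta$, (5.3) gives
$$\|\partial_X^jv(0)\|_\infty\le\ell M\delta\,t_R^{1/4}\le\eta^{-1/2}M\delta\le\eta .$$
Thus (H) holds on every interval $[0,T_1]\subset[0,2]$ on which $v$ exists. By Proposition 4, $v$ cannot exist on all of $[0,2]$. Hence
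$$0<\log T-\log t_R\le2/R. \tag{5.7}$$

As in the proof of Theorem 2, integrating (2.3) gives $\|u(t)\|_\infty^{-2}\asymp t\log(T/t)\asymp T-t$ on $[t_R,T)$. Taking $R=3$ proves (a). ∎

### 5.3 Proof of (b)

Let $u_0=\varepsilon\psi$, fix $R\ge3$, and put $t_*=\varepsilon^{-4}$. By (5.6), $t_*<t_R$ for small $\varepsilon$. Constants below may depend on $\psi$ and $R$. We compute $b(t_*)$ by one Picard iteration.

Let $J=x+it\partial_x=U(t)xU(-t)$. Let $\|u\|_{\mathcal X}$ be the sum of the norms of $u$ and $Ju$ in $L^\infty(0,1;L^2)\cap L^4(0,1;L^\infty)$. The identity
$$J(u_1\bar u_2u_3)=(Ju_1)\bar u_2u_3-u_1\overline{Ju_2}\,u_3+u_1\bar u_2\,Ju_3$$
shows that $u_1\bar u_2u_3$ and $J(u_1\bar u_2u_3)$ are bounded in $L^1(0,1;L^2)$ by $C\prod_i\|u_i\|_{\mathcal X}$. Strichartz's estimates then give $u=\varepsilon U(t)\psi+O(\varepsilon^3)$ in $\mathcal X$. Hence
$$f(1)=\varepsilon\hat\psi+\kappa\varepsilon^3g(1)+O(\varepsilon^5)\quad\text{in }H^1.$$

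For $t\ge1$ we have $f_t=\kappa t^{-1}e^{i\partial_\xi^2/(2t)}(|w|^2w)$, and $H^1$ is an algebra. Since $\varepsilon^2\log t_*\to0$, it follows that $f=\varepsilon\hat\psi+O(\varepsilon^3\log t_*)$ in $H^1$ on $[1,t_*]$. Inserting this in the equation gives
$$f(t_*)=\varepsilon\hat\psi+\kappa\varepsilon^3g(t_*)+O(\varepsilon^5\log^2t_*)\quad\text{in }H^1.$$

The operators $e^{\pm i\partial_\xi^2/(2t)}-1$ have norm $O(1/t)$ from $H^3$ to $H^1$. Hence $g'(t)=t^{-1}|\hat\psi|^2\hat\psi+O(t^{-2})$ in $H^1$. So $G$ exists, and $g(t)=|\hat\psi|^2\hat\psi\log t+G+O(1/t)$. By (5.3), the same operator bound gives $w(t_*)-f(t_*)=O(\varepsilon^4)$. Thus, uniformly in $\xi$,
$$w(t_*)=\varepsilon\hat\psi+\kappa\varepsilon^3\big(|\hat\psi|^2\hat\psi\log t_*+G\big)+O(\varepsilon^4).$$

For small $\varepsilon$, the maximum of $|w(t_*)|$ is attained in the compact set $\{|\hat\psi|\ge\frac12\|\hat\psi\|_\infty\}$. On this set, since $2\operatorname{Re}\kappa=1$,
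$$|w(t_*)|^{-2}+\log t_*=\varepsilon^{-2}|\hat\psi|^{-2}-\Gamma+O(\varepsilon),\qquad\Gamma:=\frac{2\operatorname{Re}(\kappa\overline{\hat\psi}G)}{|\hat\psi|^4}.$$
The function $\Gamma$ is continuous there, and minimizers of $\varepsilon^{-2}|\hat\psi|^{-2}-\Gamma$ can accumulate only on $\Sigma$ as $\varepsilon\to0$. Therefore
$$b(t_*)^{-2}+\log t_*=\varepsilon^{-2}\|\hat\psi\|_\infty^{-2}-\max_\Sigma\Gamma+o(1).$$

Since $b(t_*)\asymp\varepsilon$ and $E(t_*)=O(\varepsilon^4)$, we have $(b\pm E)^{-2}=b^{-2}+O(\varepsilon)$ at $t_*$. Combining (5.4) and (5.7),
$$\limsup_{\varepsilon\to0}\Big|\log T(\varepsilon\psi)-\varepsilon^{-2}\|\hat\psi\|_\infty^{-2}+\max_\Sigma\Gamma\Big|\le\frac2R .$$
The left side does not depend on $R$, so it is zero.

To undo the normalization, replace $\psi$ by $\sqrt{2\operatorname{Im}\lambda}\,\psi$. This leaves $\Gamma$ unchanged. Since $2\kappa=-i\lambda/\operatorname{Im}\lambda$, we obtain (1.5). ∎

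The lower bound in (1.5) used only $T>t_R$, and not Proposition 4. It therefore holds for every $\lambda$ with $\operatorname{Im}\lambda>0$.

## 6. Derivative nonlinearities: proof of Theorem 3

We apply the nonlinear capacity method [14] to the mass balance. Let $u\in C([0,T);H^3)$ solve (1.1), and put $\rho=|u|^2$ and $j=\operatorname{Im}(\bar uu_x)$. Then
$$\rho_t+j_x=2\operatorname{Im}(\bar uN)\ge2c(\rho^2+j^2).$$
Let $\phi$ be Lipschitz with compact support in $[t_0,T)\times\mathbb R$. Multiply by $\phi^2$, integrate by parts, and use Young's inequality:
$$\int\phi^2\rho\,\big|_{t=t_0}\,dx\le\iint\Big(-2\phi(\phi_t\rho+\phi_xj)-2c\,\phi^2(\rho^2+j^2)\Big)\le\frac1{2c}\iint|\nabla_{t,x}\phi|^2 .$$

Put $r=|(t-t_0,x)|$ and let $0<a<L<T-t_0$. Take $\phi=1$ for $r\le a$, $\phi=\log(L/r)/\log(L/a)$ for $a\le r\le L$, and $\phi=0$ for $r\ge L$. Then $\iint|\nabla\phi|^2=\pi/\log(L/a)$. Consequently
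$$T\le t_0+a\exp\Big(\frac{\pi}{2c\int_{|x|\le a}|u(t_0)|^2\,dx}\Big) \tag{6.1}$$
whenever the integral is positive. This proves the first assertion.

Now let $u_0=\varepsilon\psi$ and $k=2|\hat\psi|^2\operatorname{Im}\nu$. Averaging the hypothesis on $N$ gives $\operatorname{Im}\nu\ge c(1+\xi^2)$. So $k$ attains a positive maximum $1/\tau_0$ at some point $\xi_*$.

Fix $0<\tau<\tau_0$ and put $t_0=e^{\tau/\varepsilon^2}$. We use the following estimates of Sagawa and Sunagawa [16, Lemma 4.1, §4.2, §5, and the proof of Lemma 2.1]. For small $\varepsilon$ the solution exists beyond $t_0$, and $f=\mathcal FU(-t_0)u(t_0)$ satisfies
$$\|f\|_{H^1}\le C\varepsilon\,t_0^{1/12},\qquad|f|=\frac{\varepsilon|\hat\psi|}{\sqrt{1-\tau k}}+O(\varepsilon^2)\quad\text{uniformly in }\xi.$$

The representation of $u$ in (5.1) holds with $\|w(t_0)-f\|_2\le Ct_0^{-1/2}\|f\|_{H^1}=o(\varepsilon)$. With $a_0=|\xi_*|+1$, we conclude that
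$$\int_{|x|\le a_0t_0}|u(t_0)|^2dx=\varepsilon^2\big(\Lambda(\tau)+o(1)\big),\qquad\Lambda(\tau):=\int_{|\xi|\le a_0}\frac{|\hat\psi|^2}{1-\tau k}\,d\xi .$$
By (6.1) with $a=a_0t_0$,
$$\limsup_{\varepsilon\to0}\varepsilon^2\log T(\varepsilon\psi)\le\tau+\frac\pi{2c\,\Lambda(\tau)} .$$

Since $1-\tau_0k(\xi)=O(|\xi-\xi_*|^2)$ and $\hat\psi(\xi_*)\ne0$, monotone convergence gives $\Lambda(\tau)\to\infty$ as $\tau\uparrow\tau_0$. Together with (1.3), this proves the theorem. ∎
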